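\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{statementA}{Statement A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lmr}{\operatorname{lmr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\step}[1]{\par\medskip\hspace{0.5cm}#1)\ }

\begin{document}
\parindent 0pt
\parskip 4pt

\title{Existence and Non-Uniqueness of Constant Coefficients in the Radial
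Komatu-Loewner Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ohm and Schlei\ss inger stated that finitely many disjoint slits in a circular slit
disk are generated by exactly one radial Komatu-Loewner equation with constant
coefficients, and wrote out the proof for two slits. We show that constant coefficients
exist for every finite or locally finite system of slits, with common starting points
and branching allowed, and that they determine the parametrization. For two slits,
disjoint or not, the coefficients are unique. For three or more slits the uniqueness
statement is false: every circular slit disk contains three disjoint analytic slits with
as many different vectors of constant coefficients as we please. Uniqueness remains
true for any finite number of sufficiently short disjoint slits.
\end{abstract}

\section{Introduction and results}

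Loewner's method \cite{Loewner} encodes a slit in the unit disk $\D$ by a continuous
function, which drives a differential equation for the conformal maps of the slit
domains. Y.~Komatu \cite{Komatu} carried the method over to finitely connected domains,
and R.~Bauer and R.~Friedrich \cite{BF} obtained the radial equation considered here. It
lives on \emph{circular slit disks}, the domains that arise from $\D$ by deleting
finitely many (possibly no) disjoint closed circular arcs centered at $0$. We call these
arcs \emph{holes}. For such a domain $D$ and $\zeta\in\partial\D$, the kernel
$w\mapsto\Phi(\zeta,w;D)$ is the conformal map of $D$ onto the right half-plane minus
vertical segments that sends $\zeta$ to $\infty$ and $0$ to $1$.

C.~B\"ohm and W.~Lauf \cite{BL} derived the equation for several disjoint slits. Each
slit then comes with a coefficient, which depends on time and measures its speed.
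C.~B\"ohm and S.~Schlei\ss inger \cite{BS} studied whether these coefficients can be made
constant, and in how many ways. We formulate this question for slits that need not be
disjoint.

Fix a circular slit disk $\Omega$. A \emph{slit} is a Jordan arc $\gamma[0,1]$ with
$\gamma(0)\in\partial\D$ and $\gamma(0,1]\subset\Omega\setminus\{0\}$. A family of slits
$\Gamma=(\Gamma_k)_{k\in I}$, where $I=\{1,\dots,m\}$ or $I=\N$, is a \emph{slit system}
if
\begin{itemize}
\item[(S1)] every compact subset of $\D$ meets only finitely many slits,
\item[(S2)] $\D\setminus\bigcup_k\Gamma_k$ is connected,
\item[(S3)] no slit is contained in another one.
\end{itemize}
By (S2) and the Jordan curve theorem, two slits are disjoint or intersect in a common
initial arc, which may be a point. Every finite forest rooted on $\partial\D$ is the
union of a slit system, with one slit for each leaf.

Let $\delta_k:[0,T]\to\Gamma_k$, $k\in I$, be continuous and injective with
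$\delta_k(0)\in\partial\D$, and put
\[
 K_t=\partial\D\cup\bigcup_{k\in I}\delta_k[0,t],\qquad \Omega_t=\Omega\setminus K_t .
\]
Let $h_t:\Omega_t\to D_t$ be the \emph{normalized} conformal map onto a circular slit
disk, i.e.\ $h_t(0)=0$, $h_t'(0)>0$ and the outer boundary corresponds to $\partial\D$;
see \cite[Chapter 15.6]{Conway}. The number $\lmr(K_t)=\log h_t'(0)$ is the
\emph{logarithmic mapping radius}. We call $(\delta_k)$ a \emph{growth} along $\Gamma$ if
$h'_t(0)=e^t$ for all $t$ and
\begin{equation}\label{sync}
 \delta_j(s)=\delta_k(t)\quad\Longrightarrow\quad s=t .
\end{equation}
Condition \eqref{sync} is void for disjoint slits. In general it says that $\delta_k(t)$
is a tip of $K_t$ for $t>0$, so that the \emph{driving functions}
$\xi_k(t)=h_t(\delta_k(t))\in\partial\D$ are defined. A growth is \emph{complete} if every
$\delta_k$ is onto. In this case $T$ equals $L:=\lmr(\partial\D\cup\bigcup_k\Gamma_k)$.

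Let $\lambda=(\lambda_k)_{k\in I}$ with $\lambda_k>0$ and $\sum_k\lambda_k=1$. A growth
\emph{has the constant coefficients} $\lambda$ if
\begin{equation}\label{KLE}
 \dot h_t(z)=h_t(z)\sum_{k\in I}\lambda_k\,\Phi(\xi_k(t),h_t(z);D_t)
 \qquad\text{for all } t\in[0,T],\ z\in\Omega_T .
\end{equation}
We write $W(\Gamma)$ for the set of all $\lambda$ that occur for complete growths. The
main theorem of \cite{BS} reads as follows.

\begin{statementA}[Theorem 1 in \cite{BS}]
If $\Gamma$ consists of $m$ pairwise disjoint slits, then $W(\Gamma)$ has exactly one
element. The corresponding complete growth is unique and has continuous driving
functions.
\end{statementA}

The proof in \cite{BS} treats $m=2$, and the general case is said to follow by induction.
Our first result removes disjointness and finiteness from the existence part and from the
uniqueness of the parametrization. For two slits it removes disjointness from the whole
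statement.

\begin{theorem}\label{main}
Let $\Gamma$ be a slit system in $\Omega$.
\begin{itemize}
\item[(a)] There is a complete growth along $\Gamma$ with constant coefficients. Its
driving functions are continuous, and $t\mapsto h_t(z)$ is continuously differentiable on
all of $[0,L]$, branching times included.
\item[(b)] If two growths on $[0,T]$ have the constant coefficients $\lambda$ and
$\tilde\lambda$, then
\[
 0\le\lmr(K_t\cup\tilde K_t)-t\le\frac t2\sum_{k\in I}|\lambda_k-\tilde\lambda_k|,
 \qquad 0\le t\le T .
\]
If $\lambda=\tilde\lambda$, then the two growths coincide.
\item[(c)] If $\Gamma$ has at most two slits, then $W(\Gamma)$ has exactly one element.
\end{itemize}
\end{theorem}

One would like to have (c) for any number of slits. This is impossible, even for disjoint
slits in $\D$. In other words, the uniqueness of the coefficients in Statement~A is false
for every $m\ge3$.

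\begin{theorem}\label{counter}
For every circular slit disk $\Omega$, every $m\ge3$ and every $N\in\N$ there is a system
$\Gamma$ of $m$ pairwise disjoint slits such that $W(\Gamma)$ has at least $N$ elements.
This property persists under small uniform perturbations of the parametrized slits. In
particular, the slits can be chosen polygonal or analytic.
\end{theorem}

In these examples $L$ can be arbitrarily small, but the slits are not short. For short
slits Statement A is correct.

\begin{theorem}\label{short}
For distinct points $p_1,\dots,p_m\in\partial\D$ there is $r_0>0$ such that $W(\Gamma)$
has exactly one element whenever $\Gamma_k\subset\{|z-p_k|<r_0\}$ for $k=1,\dots,m$.
\end{theorem}

For $\Omega=\D$ the kernel is $(\zeta+w)/(\zeta-w)$, and Theorems \ref{main} and
\ref{counter} give the following.

\begin{corollary}
For every slit system $\Gamma$ in $\D$ there are constants $\lambda_k>0$ with sum $1$ and
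continuous functions $\xi_k:[0,L]\to\partial\D$, with $\xi_k(0)$ the starting point of
$\Gamma_k$, such that the solution of
\[
 \dot h_t(z)=h_t(z)\sum_{k\in I}\lambda_k\frac{\xi_k(t)+h_t(z)}{\xi_k(t)-h_t(z)},
 \qquad h_0(z)=z,
\]
maps $\D\setminus\bigcup_k\Gamma_k$ conformally onto $\D$ at time $L$. For three disjoint
slits there is no upper bound on the number of possible vectors $\lambda$.
\end{corollary}

\begin{remark}
Constant coefficients go back to D.~Prokhorov \cite{Prokhorov}, who treated piecewise
analytic slits in the simply connected case. Theorem \ref{counter} also contradicts the
uniqueness part of his theorem in the form in which it is quoted in \cite{BS,RS}. O.~Roth
and S.~Schlei\ss inger \cite{RS} stated the chordal analogue of Statement A, again with a
proof for two slits, and A.~Starnes \cite{Starnes} extended its existence part to
finitely many disjoint hulls. Our examples use the cyclic order on $\partial\D$, and we
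make no claim about the chordal case. We also leave open whether $W(\Gamma)$ can be
infinite for finitely many slits.
\end{remark}

\begin{remark}
Differentiability at branch points is studied in \cite{BS2}. Constant coefficients are
developed further in B\"ohm's thesis \cite{Boehm}. As far as we recall, it contains an
existence result for finitely many branched slits in the simply connected case, and we
claim no novelty for that special case. An equation for infinitely many slits with
time-dependent coefficients is derived in \cite{TT}. Growths with equal coefficients are
the ``common parametrization'' of multiple radial SLE \cite{HL}.
\end{remark}

We use the Bang-Bang method of \cite{RS,BS} and an integral formula of the type found in
\cite{BF,BL}. The further ingredients are the strong subadditivity of $\lmr$ in multiply
connected domains, which is insensitive to branching, and two forms of Brouwer's theorem.
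The examples imitate the ``simultaneous eating'' procedure of Bogomolnaia and Moulin
\cite{BM}.

Section 2 collects the properties of $\lmr$ and translates \eqref{KLE} into a condition
on $\lmr$. Theorem \ref{main}(a) is proved in Section 3, Theorems \ref{main}(b),(c) and
\ref{short} in Section~4, and Theorem \ref{counter} in Section 5.

\section{The setting for the proofs}

A \emph{hull} is a compact connected set $A$ with $\partial\D\subset A\subset\overline\D$
such that $\D\setminus A$ is connected and contains $0$ and the holes of $\Omega$. Let
$g_A$ be the normalized map of $\Omega\setminus A$ and put
\[
 \lmr(A)=\log g_A'(0),\qquad G_A=-\log|g_A|,\qquad
 \lmr(E\,|\,A)=\lmr(A\cup E)-\lmr(A),
\]
the last one whenever $A\cup E$ is a hull too. We extend $G_A$ continuously to
$\overline\D\setminus\{0\}$. It is zero on $A$, positive elsewhere, and constant on each
hole.

Let $U\subset\D$ be open and contain every hole that it meets. A continuous function on
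$U$ is \emph{admissible} if it is harmonic off the holes, constant on each hole, and has
zero flux around each hole. These are the harmonic functions of Brownian motion with
darning \cite{CFR}, and the notion is preserved by the maps $g_A$. Admissible functions
obey the minimum principle. Indeed, a nonconstant one could attain its minimum only on a
hole. Map a ring around this hole conformally onto a round annulus. The circular means
are constant, because the flux vanishes. They exceed the minimum and tend to it at the
inner boundary, which is absurd.

For hulls $A,B$, the function $G_A-G_B$ is admissible in $\D\setminus(A\cup B)$, and its
value at $0$ is $\lmr(B)-\lmr(A)$. Part (b) of the next lemma is well known in simply
connected domains.

\begin{lemma}\label{lmr}
Assume that all sets whose $\lmr$ is taken below are hulls.
\begin{itemize}
\item[(a)] If $A\subsetneq B$, then $G_A\ge G_B$ and $\lmr(A)<\lmr(B)$.
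\item[(b)] If $A\subset B$, then $\lmr(E\,|\,B)\le\lmr(E\,|\,A)$.
\item[(c)] On the hulls contained in a fixed compact set that avoids $0$ and the holes,
$\lmr$ is uniformly continuous for the Hausdorff distance.
\item[(d)] Let $p_1,\dots,p_m\in\partial\D$ be distinct. There are $r,C>0$ with the
following property. Put $Z_j=\overline\D\cap\{|z-p_j|\le r\}$ and
$Z=\partial\D\cup\bigcup_jZ_j$. If $A\subset Z$, $E\subset Z_k$ and
$E'\subset\bigcup_{j\ne k}Z_j$, then
\[
 \lmr(E\,|\,A\cup E')\ge\big(1-C\lmr(E'\,|\,A)\big)\lmr(E\,|\,A).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The boundary values of $G_A-G_B$ on $\D\setminus B$ are nonnegative and not all zero.

(b) The function $(G_A-G_{A\cup E})-(G_B-G_{B\cup E})$ is admissible in
$\D\setminus(B\cup E)$. It equals $G_A-G_{A\cup E}\ge0$ on $B$ and $G_A-G_B\ge0$ on $E$.
Hence it is nonnegative at $0$.

(c) We have $0\le G_A\le-\log|z|$. Beurling's estimate gives
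$G_A(z)\le C\dist(z,A)^{1/2}$ on the given compact set. If $A$ and $B$ have Hausdorff
distance $d$, then $|G_A-G_B|\le Cd^{1/2}$ on $A\cup B$, and therefore at $0$.

(d) Choose $r$ such that the disks $\{|z-p_j|\le2r\}$ are disjoint and avoid $0$ and the
holes. Let $\Sigma=\D\cap\{|z-p_k|=2r\}$, $u=G_A-G_{A\cup E}$ and $v=G_A-G_{A\cup E'}$.
The functions $u,v$ are nonnegative and harmonic in $\Omega\setminus Z$, and they vanish
on $\partial\D$ near the ends of $\Sigma$. On $\Sigma$, the function $G_Z$ is comparable
to $1-|z|$. By Harnack's inequality and reflection there is $C_0$, depending only on
$\Omega$ and $Z$, with
\[
 u\le C_0u(0)G_Z\le C_0u(0)G_A,\qquad v\le C_0v(0)G_Z\le C_0v(0)G_A
 \qquad\text{on }\Sigma .
\]
By the minimum principle, $u\le C_0u(0)G_A$ holds outside $\Sigma$ and
$v\le C_0v(0)G_A$ holds inside $\Sigma$. The function
$w=u+v-(G_A-G_{A\cup E\cup E'})$ equals $0$ on $A$, $v$ on $E$ and $u$ on $E'$. Since
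$G_A=u$ on $E$ and $G_A=v$ on $E'$, we get $w\le C_0v(0)u+C_0u(0)v$ on $A\cup E\cup E'$,
and hence at $0$. Thus
$\lmr(E\,|\,A)-\lmr(E\,|\,A\cup E')=w(0)\le2C_0u(0)v(0)$.
\end{proof}

Next we compare $\Re\Phi$ with the Poisson kernel
$P(\zeta,w)=\Re\frac{\zeta+w}{\zeta-w}$.

\begin{lemma}\label{kernel}
Let $D$ be a circular slit disk whose holes lie in $\{|w|\le\rho\}$, $\rho<1$, and let
$\rho'=(1+\rho)/2$.
\begin{itemize}
\item[(a)] There is $C=C(\rho)$ such that $\Re\Phi(\zeta,w;D)\le C$ for $|w|\le\rho'$ and
\[
 |\Re\Phi(\zeta,w;D)-P(\zeta,w)|\le C\log(1/|w|)\qquad\text{for }\rho'\le|w|<1 .
\]
In particular, $\Re\Phi(\zeta,w;D)\le C(\rho,d)\log(1/|w|)$ if $|w-\zeta|\ge d>0$.
\item[(b)] If $u$ is continuous on $\overline\D$ and admissible for the holes of $D$, then
\[
 u(w)=\frac1{2\pi}\int_{\partial\D}u(\zeta)\Re\Phi(\zeta,w;D)\,|d\zeta| .
\]
\item[(c)] A finite measure $\nu$ on $\partial\D$ is determined by the function
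$\int\Phi(\zeta,\cdot\,;D)\,d\nu(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Re\Phi(\zeta,\cdot\,;D)$ is positive and admissible in $\D$. Its mean over
$\{|w|=r\}$ is continuous in $r$, and it is locally constant off the radii of the holes
because the fluxes vanish. So all these means equal $1$. By reflection, $\Phi$ has a
simple pole at $\zeta$, and $\Re\Phi=cP+v$ with $v$ harmonic across $\partial\D$ and zero
there. The means show that $c=1$. Harnack's inequality in $\{\rho<|w|<1\}$ bounds
$\Re\Phi$ on $\{|w|=\rho'\}$, and (a) follows from the maximum principle.

Thus $\Re\Phi(\zeta,\cdot\,;D)$ is the only admissible function whose difference from
$P(\zeta,\cdot)$ tends to $0$ at $\partial\D$. By normal families it depends continuously
on $\zeta$. The function $\int\Re\Phi\,d\nu$ is admissible, and by (a) its difference
from the Poisson integral of $\nu$ tends to $0$ at $\partial\D$. This gives (b) and (c).
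\end{proof}

Now fix a growth along a slit system and write $G_t=G_{K_t}$. By (S1), $K_t$ is a finite
tree near each of its points in $\D$. The local form of Carath\'eodory's theorem
\cite[Chapter 2]{Pom} shows that $h_t^{-1}$ extends continuously to $\partial\D$, provided
that the unit circle of the $z$-plane is regarded as a single point. Each tip corresponds
to exactly one point of $\partial\D$.

\begin{lemma}\label{cont}
The driving functions of a growth are continuous. For $z\in\Omega_T$, so are
$t\mapsto h_t(z)$ and $(\zeta,t)\mapsto\Phi(\zeta,h_t(z);D_t)$.
\end{lemma}

\begin{proof}
For $s<t$, the function $\log(h_t/h_s)$ is holomorphic in $\Omega_t$, has real part
$G_s-G_t\ge0$ and takes the value $t-s$ at $0$. Hence $h_t\to h_{t_0}$ locally uniformly
in $\Omega_{t_0}$ as $t\to t_0$.

Since $G_t\ge G_T$, Lemma \ref{kernel}(a) applies to all $D_t$ with the same $\rho$. Let
$(\zeta_n,t_n)\to(\zeta,t)$. The functions $\Re\Phi(\zeta_n,h_{t_n};D_{t_n})$ are locally
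bounded in $\D\setminus K_t$. Every subsequential limit is admissible and differs from
$P(\zeta,h_t)$ by at most $CG_t$ where $|h_t|>\rho'$. So it equals
$\Re\Phi(\zeta,h_t;D_t)$. The imaginary parts vanish at $0$ and converge as well.

Let $\eta$ be a curve in $\Omega_t$ of small diameter $\eps$ that ends on $K_t$. By the
length-area argument \cite[Proposition 2.2]{Pom}, some circle about this endpoint with
radius in $(\eps,\sqrt\eps)$ has an image of length $O(|\log\eps|^{-1/2})$. One of its
arcs is a crosscut separating $\eta$ from $0$. Hence $h_t(\eta)$ has diameter
$O(|\log\eps|^{-1/2})$, uniformly in $t$. Given $t_0<T$, take $z=\delta_k(t_1)$ with $t_1$
slightly larger than $t_0$. For $t_0=T$, take a point $z\in\Omega_T$ that is joined to
$\delta_k(T)$ by a small curve in $\Omega_T$. For all $t$ near $t_0$, a small curve in
$\Omega_t$ joins $z$ to $\delta_k(t)$, so $|\xi_k(t)-h_t(z)|$ is uniformly small. As
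$h_t(z)\to h_{t_0}(z)$, the function $\xi_k$ is continuous at $t_0$.
\end{proof}

For $J\subset I$ and $s<t$ we set $\lambda(J)=\sum_{k\in J}\lambda_k$,
$K_t^J=\bigcup_{k\in J}\delta_k[0,t]$ and
\[
 \Delta_J(s,t)=t-\lmr\big(K_s\cup K_t^{I\setminus J}\big)
 =t-s-\lmr\big(K_t^{I\setminus J}\,\big|\,K_s\big).
\]
This quantity increases with $J$. For $t>0$, the relation $\delta_j(t)=\delta_k(t)$ splits
$I$ into classes, which are finite by (S1). A union of such classes is called
\emph{$t$-saturated}. The next proposition extends the description of the coefficients
given in \cite{BL,BS2} for finitely many disjoint slits.

\begin{proposition}\label{speed}
A growth has the constant coefficients $\lambda$ if and only if
\begin{equation}\label{rate}
 \lim_{s\nearrow t}\frac{\Delta_J(s,t)}{t-s}=\lambda(J)
 \qquad\text{for all $t\in(0,T]$ and all $t$-saturated $J$.}
\end{equation}
In this case $t\mapsto h_t(z)$ is continuously differentiable. A sufficient condition is
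\begin{equation}\label{core}
 \lambda(J)(t-s)\le\lmr(K_t^J\,|\,K_s)\qquad\text{for all $s<t$ and all $J\subset I$.}
\end{equation}
\end{proposition}

\begin{proof}
Fix $t>0$.
\step1 Let $\nu_s$ be the measure $\frac1{2\pi}G_s(h_t^{-1}(\zeta))\,|d\zeta|$ on
$\partial\D$. Lemma \ref{kernel}(b), applied to $(G_s-G_t)\circ h_t^{-1}$, shows that
$\nu_s$ has mass $t-s$ and that
\begin{equation}\label{rep}
 \log\frac{h_t(z)}{h_s(z)}=\int\Phi(\zeta,h_t(z);D_t)\,d\nu_s(\zeta).
\end{equation}
In the same way,
\begin{equation}\label{rep2}
 \Delta_J(s,t)=\frac1{2\pi}\int_{\partial\D}G_B(h_t^{-1}(\zeta))\,|d\zeta|,
 \qquad B=K_s\cup K_t^{I\setminus J}.
\end{equation}

\step2 Let $J_0$ be finite and $t$-saturated, and let $J_1=I\setminus J_0$. Let $U$ be a
union of small disks about the tips $\delta_k(t)$, $k\in J_0$, such that
$\overline U\subset\Omega\setminus\{0\}$ and $\overline U\cap K_t^{J_1}=\emptyset$. Fix
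$s_1<t$ with $\delta_k[s_1,t]\subset U$ for $k\in J_0$. Let $X_0,X_1\subset\partial\D$
correspond under $h_t$ to $\bigcup_{k\in J_0}\delta_k[s_1,t]$ and to
$\partial\D\cup K_t^{J_1}$, respectively. These are disjoint compact sets at positive
distance from $h_t(\partial U\setminus K_t)$, and together they carry $\nu_s$ for
$s\ge s_1$. By \eqref{rep} and Lemma \ref{kernel}(a), there is $C$ independent of $s$
with
\[
 G_s\le(1+C(t-s))\,G_t\qquad\text{on }\partial U .
\]
Let $B$ be as in \eqref{rep2} with $J=J_i$. Then $G_t\le G_B\le G_s$. The hulls $B$ and
$K_s$ agree inside $U$ if $i=0$, and outside $U$ if $i=1$. On this side of $\partial U$,
the minimum principle gives $G_s\le(1+C(t-s))G_B$. As $G_B\circ h_t^{-1}$ vanishes on
$\partial\D\setminus X_i$, we obtain
\begin{equation}\label{compare}
 \frac{\nu_s(X_i)}{1+C(t-s)}\le\Delta_{J_i}(s,t)\le\nu_s(X_i),\qquad i=0,1 .
\end{equation}

\step3 Since $\Delta_J$ increases with $J$, it is enough to check \eqref{rate} for finite
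and cofinite $J$. We claim that \eqref{rate} holds at $t$ if and only if $\nu_s/(t-s)$
converges weakly to the measure $\nu$ that puts the mass $\lambda_k$ at $\xi_k(t)$ for
each $k$.

If it converges, then $\nu_s(X_i)/(t-s)\to\nu(X_i)=\lambda(J_i)$, and \eqref{compare}
gives \eqref{rate}. Conversely, assume \eqref{rate} and let $J_0$ be the class of $k$.
Every weak limit point gives $X_0$ a mass of at least $\lambda(J_0)$, and $X_0$ shrinks to
$\xi_k(t)$ as $s_1\nearrow t$. Different classes give different points and the total mass
is $1$, so the limit point is $\nu$.

By \eqref{rep}, Lemma \ref{kernel}(c) and the identity theorem, this weak convergence is
equivalent to \eqref{KLE} at $t$ with the left derivative. The right side of \eqref{KLE}
is continuous on $[0,T]$ by Lemma \ref{cont}. A continuous function whose left derivative
extends continuously to $[0,T]$ is continuously differentiable there. This proves the
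first two assertions.

\step4 Condition \eqref{core} says that $\Delta_J(s,t)\le\lambda(J)(t-s)$ for all $J$. By
\eqref{compare}, $\Delta_{J_0}+\Delta_{J_1}\ge(t-s)/(1+C(t-s))$. Together these give
\eqref{rate} for $J_0$ and $J_1$.
\end{proof}

\section{Existence}

Fix parametrizations $\gamma_k:[0,1]\to\Gamma_k$. For $x\in[0,1]^I$ let
\[
 K(x)=\partial\D\cup\bigcup_{k\in I}\gamma_k[0,x_k].
\]
This is a hull, and by (S1) it depends continuously on $x$ for the product topology and
the Hausdorff distance. The proof of Theorem \ref{main}(a) has three parts.
\begin{enumerate}
\item We let finitely many slits grow in turns, as in \cite{RS,BS}, and derive a discrete
form of \eqref{core}.
\item We show that processes of this kind which exhaust all slits accumulate at growths
with constant coefficients.
\item We find such processes with the Knaster-Kuratowski-Mazurkiewicz lemma.
\end{enumerate}

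Let $I=\{1,\dots,m\}$ and $n\in\N$, and let $\lambda$ belong to the closed simplex
$\{\lambda_k\ge0,\ \sum_k\lambda_k=1\}$. The \emph{run} with these data starts from the
hull $\partial\D$ and has $n$ rounds. In each round the slits $k=1,\dots,m$ move one after
the other. Slit $k$ replaces the current hull $A$ by the hull $A\cup\gamma_k[0,u]$ for
which $\lmr$ increases by
\[
 \min\big\{\lambda_kL/n,\ \lmr(\Gamma_k\,|\,A)\big\}.
\]
By Lemma \ref{lmr}(a),(c), this hull exists and is unique. Its defining property is
preserved under limits, so by compactness it depends continuously on $(A,\lambda)$. Hence
the whole run depends continuously on $\lambda$.

Let $A_l$ be the hull after $l$ rounds, and let $c_k(l)$ be the total increase of $\lmr$
caused by slit $k$ in these rounds. For $l<l'$ and $J\subset I$,
\begin{equation}\label{disc}
 \sum_{k\in J}\big(c_k(l')-c_k(l)\big)\le
 \lmr\Big(A_{l'}\cap\bigcup_{k\in J}\Gamma_k\,\Big|\,A_l\Big),
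\end{equation}
with equality for $J=I$. To see this, start from $A_l$ and add, in their original order,
only the arcs $\gamma_k[0,u]$ with $k\in J$. Each arc is now added to a smaller hull than
in the run, so by Lemma \ref{lmr}(b) it increases $\lmr$ at least as much.

A run is \emph{exact} if $A_n$ contains all slits. Then $\lmr(A_n)=L$, so every move of
slit $k$ increases $\lmr$ by exactly $\lambda_kL/n$.

\begin{lemma}\label{limit}
Let $\Gamma$ be any slit system and $I_n=I\cap\{1,\dots,n\}$. For all large $n$, let
$\lambda^n$ give an exact run with $n$ rounds for $(\Gamma_k)_{k\in I_n}$, and put
$\lambda_k^n=0$ for $k\notin I_n$. Then a subsequence of $(\lambda^n)$ converges to an
element of $W(\Gamma)$.
\end{lemma}

\begin{proof}
The logarithmic mapping radii $L_n$ of the subsystems tend to $L$. By \eqref{disc},
\[
 \lambda^n(J)\,L_n\le\lmr\Big(\partial\D\cup\bigcup_{k\in J}\Gamma_k\Big).
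\]
For $J=\{k\in I:k>k_0\}$ the right side tends to $0$ as $k_0\to\infty$. So a subsequence
converges in $\ell^1$ to some $\lambda$ with $\sum_k\lambda_k=1$. For
$J=I\setminus\{k\}$ the right side is less than $L$, because by (S3) the tip of
$\Gamma_k$ lies on no other slit. Hence $\lambda_k>0$.

For $t\in[0,L]$, write the hull of the $n$-th run after $\lfloor nt/L\rfloor$ rounds as
$K(x^n(t))$, where $x=x^n(t)$ is chosen such that
\begin{equation}\label{normal}
 K(x)\cap\Gamma_k=\gamma_k[0,x_k]\qquad\text{for all }k\in I .
\end{equation}
Since two slits meet only in a common initial arc, \eqref{normal} is preserved under
limits. By Helly's theorem and a diagonal argument we may assume that $x^n_k(t)\to x_k(t)$
for all $k$ and $t$. The functions $x_k$ are nondecreasing, $x_k(0)=0$, $x_k(L)=1$, and
$K_t:=K(x(t))$ satisfies $\lmr(K_t)=t$. The hulls $K(x(t-))\subset K_t\subset K(x(t+))$
have the same $\lmr$, so they are equal. By \eqref{normal}, every $x_k$ is continuous.

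Put $\delta_k=\gamma_k\circ x_k$. In the limit, \eqref{disc} becomes \eqref{core}. For
$J=\{k\}$ this shows that $\delta_k(t)\notin K_s$ whenever $s<t$. Hence the $\delta_k$ are
injective and satisfy \eqref{sync}. They form a complete growth, which has the constant
coefficients $\lambda$ by Proposition \ref{speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemmas \ref{cont} and \ref{limit} and Proposition \ref{speed}, it suffices to find an
exact run with $n$ rounds for a finite system. Let $F_k$ be the closed set of all
$\lambda$ in the simplex for which $\Gamma_k\subset A_n$. Every $\lambda$ lies in some
$F_k$ with $\lambda_k>0$. Otherwise every move increases $\lmr$ by the full amount
$\lambda_kL/n$, so $\lmr(A_n)=L$, and $A_n$ contains all slits after all. The
Knaster-Kuratowski-Mazurkiewicz lemma \cite{KKM} states that closed sets with this
covering property have a common point. That point gives an exact run.
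\end{proof}

\section{Uniqueness}

Let $(\delta_k)$ and $(\tilde\delta_k)$ be growths with the constant coefficients
$\lambda$ and $\tilde\lambda$. By \eqref{sync} we have
$K_t\cap\Gamma_k=\delta_k[0,t]$, so a growth is determined by its hulls. We will use the
fact that a bound for a left Dini derivative of a continuous function, valid at every
point, is also a bound for its difference quotients.

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
The function $\varphi(t)=\lmr(K_t\cup\tilde K_t)$ is continuous, with $\varphi(0)=0$ and
$\varphi(t)\ge t$.
\step1 Fix $t>0$ and let $J=\{k:\tilde\delta_k(t)\in K_t\}$. Clearly $J$ is $t$-saturated
for the second growth. It is also $t$-saturated for the first one, since $k\notin J$
holds exactly if $\delta_k(t)\in\tilde K_s$ for some $s<t$. We have
$K_t\cup\tilde K_t=\partial\D\cup K_t^J\cup\tilde K_t^{I\setminus J}$. Two applications of
Lemma \ref{lmr}(b) give
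\[
 \varphi(t)-\varphi(s)\le\lmr(K_t^J\,|\,K_s)
 +\lmr(\tilde K_t^{I\setminus J}\,|\,\tilde K_s).
\]
By Proposition \ref{speed},
\begin{equation}\label{dini}
 \limsup_{s\nearrow t}\frac{\varphi(t)-\varphi(s)}{t-s}
 \le1+\lambda(J)-\tilde\lambda(J)\le1+\frac12\sum_k|\lambda_k-\tilde\lambda_k| .
\end{equation}
This proves the estimate in (b). If $\lambda=\tilde\lambda$, then $\varphi(t)=t$, and
$K_t=K_t\cup\tilde K_t=\tilde K_t$ by Lemma \ref{lmr}(a).

\step2 For one slit (c) is trivial. Let $I=\{1,2\}$, let both growths be complete, and
suppose that $\lambda_1>\tilde\lambda_1$. We claim that $\tilde\delta_1(t)\in K_t$ for all
$t$. If this fails at $t_1$, let $t_0<t_1$ be the last earlier time at which it holds.
Then $\tilde\delta_1(t_0)=\delta_1(t_0)$, so $K_{t_0}$ and $\tilde K_{t_0}$ are nested and
$\varphi(t_0)=t_0$. For $t\in(t_0,t_1]$ we have $1\notin J$. Also $J\ne\emptyset$, since
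otherwise $K_t\subsetneq\tilde K_t$. So $J=\{2\}$, and the first bound in \eqref{dini} is
$1+\lambda_2-\tilde\lambda_2<1$. This gives $\varphi(t_1)<t_1$, which is impossible.

The claim shows that $\tilde K_s\cup\Gamma_2\subset K_s\cup\Gamma_2$, and so
$\Delta_{\{1\}}(s,L)\le\tilde\Delta_{\{1\}}(s,L)$. By (S3), the set $\{1\}$ is
$L$-saturated. Now \eqref{rate} yields $\lambda_1\le\tilde\lambda_1$, a contradiction.
\end{proof}

Step 2 uses that one slit is ahead as soon as the other one is behind. There is no such
dichotomy for three slits. For short slits we can use instead that they hardly influence
each other.

\begin{proof}[Proof of Theorem \ref{short}]
Take $r$ and $C$ from Lemma \ref{lmr}(d). By Lemma \ref{lmr}(c), we can choose
$r_0\le r$ so small that $4CL<1$ for all systems in question. Let both growths be
complete. The maps $\psi_k=\tilde\delta_k^{-1}\circ\delta_k$ are increasing
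homeomorphisms of $[0,L]$. Put
\[
 \theta=\max_{k,t}|\psi_k(t)-t|\le L,\qquad\kappa=1-2C\theta>0 .
\]
Fix $k$ and $s<t$. With all times truncated to $[0,L]$, let
\[
 A=\tilde K_{s-\theta}\cup\delta_k[0,s],\qquad E=\delta_k[s,t],\qquad
 E'=\tilde K_{t+\theta}^{I\setminus\{k\}} .
\]
Then $\lmr(E'\,|\,A)\le2\theta+t-s$. Both $\Delta_{\{k\}}(s,t)$ and
$\tilde\Delta_{\{k\}}(\psi_k(s),\psi_k(t))$ have the form $\lmr(E\,|\,B)$ with
$A\subset B\subset A\cup E'$. By Lemma \ref{lmr}(b),(d), both lie between
$(\kappa-C(t-s))\lmr(E\,|\,A)$ and $\lmr(E\,|\,A)$. Letting $s\nearrow t$ and using
\eqref{rate}, we see that the left Dini derivatives of $\psi_k$ lie between
$\kappa\lambda_k/\tilde\lambda_k$ and $\kappa^{-1}\lambda_k/\tilde\lambda_k$.

As $\psi_k$ fixes $0$ and $L$, the upper bound forces
$\lambda_k/\tilde\lambda_k\ge\kappa$. So the Dini derivatives are at least
$\kappa^2\ge1-4C\theta$. Using this on $[0,t]$ and on $[t,L]$, we find
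$|\psi_k(t)-t|\le4CL\theta$. Hence $\theta=0$ and $\kappa=1$. Then
$\lambda_k\ge\tilde\lambda_k$ for all $k$, which means $\lambda=\tilde\lambda$.
\end{proof}

\section{Non-uniqueness}

If two slits pass along the two sides of the same thin spike, the increase of $\lmr$ is
charged to the slit that comes first. This suggests the following model.

There are six \emph{spikes} $S_{12},S_{23},S_{31},S_1,S_2,S_3$. Each is an interval, cut
into consecutive \emph{pieces}, and we call the length of a piece its \emph{mass}. For
some $M\ge0$, the pieces of $S_{12}$, $S_{23}$ and $S_{31}$ are $\pa_i$, $\pb_i$ and
$\pc_i$ with $1\le i\le M+1$, and $S_k$ is a single piece $\pq_k$. Three agents have the
lists
\begin{align*}
 1:&\quad \pc_1,\pa_1,\pc_2,\pa_2,\dots,\pc_{M+1},\pa_{M+1},\pq_1,\\
 2:&\quad \pb_1,\pa_1,\pb_2,\pa_2,\dots,\pb_{M+1},\pa_{M+1},\pq_2,\\
 3:&\quad \pc_1,\dots,\pc_{M+1},\pb_1,\dots,\pb_{M+1},\pq_3 .
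\end{align*}
Agent $k$ consumes, at the rate $\lambda_k$, the first piece on its list that is not yet
exhausted. The rates of agents at the same piece add up. Let $t_{31},t_{23},t_{12}$ be the
times at which the three shared spikes are exhausted.

\begin{remark}
The effect can be checked by hand for $M=0$. Give
$\pc_1,\pb_1,\pa_1,\pq_1,\pq_2,\pq_3$ the masses $60,46,10,1,1,2$. Then
\[
\begin{array}{c|ccc}
 \lambda & t_{31} & t_{23} & t_{12}\\ \hline
 (1/3,1/3,1/3) & 90 & 114 & 117\\
 (3/8,3/8,1/4) & 96 & 112 & 352/3\\
 (2/5,2/5,1/5) & 100 & 110 & 235/2
\end{array}
\]
and in each of the three cases all agents finish their lists at time $120$.
\end{remark}

The proof of Theorem \ref{counter} has four steps.
\begin{enumerate}
\item We choose the masses such that the lead of agent 3 changes its sign $2N$ times as
$\lambda$ varies.
\item We construct disjoint slits whose $\lmr$ is close to the mass in the model.
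\item We show that the runs for these slits inherit the sign changes.
\item We obtain exact runs from the Poincar\'e-Miranda theorem and apply
Lemma~\ref{limit}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $M=2N$. All constants may depend on $M$.
\step1 For small $\eta>0$ put
\[
 a=\frac{21}{256}-\frac{3\eta^2}{16},\quad b=\frac{25}{64}+\frac{3\eta^2}{4},\quad
 c=\frac{125}{256}-\frac{5\eta^2}{16},\quad q=\frac1{64}-\frac{\eta^2}{4}.
\]
Then $a+b+c+q+\frac6{256}=1$ and
\[
 Q(\sigma):=(1+\sigma)^2(\sigma-q)-2b\sigma(1+\sigma)-4c\sigma^2
 =\big(\sigma-\tfrac14\big)^3-\eta^2\big(\sigma-\tfrac14\big).
\]
Let $\sigma_j=\frac14+\frac{j\eta}{2M}$ for $0\le j\le M$, and
$\bar\sigma_i=\frac12(\sigma_{i-1}+\sigma_i)$. On $[\sigma_0,\sigma_M]$ we have
$Q=O(\eta^3)$ and $Q'\le-\eta^2/4$. So $-Q(\sigma)/(2\sigma(1-\sigma))$ is strictly
increasing there if $\eta$ is small. Choose $\tau\in(0,\eta^3)$ so small that the numbers
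\[
 e_j=-\frac{Q(\sigma_j)}{2\sigma_j(1-\sigma_j)}+(-1)^j\tau=O(\eta^3)
\]
satisfy $e_0<\dots<e_M$. We define the masses $|\cdot|$ for $1\le i\le M$ by
\[
 |\pa_i|=e_i-e_{i-1},\qquad
 \sum_{l\le i}|\pb_l|=\frac{i(1-\bar\sigma_i)}{4M},\qquad
 \sum_{l\le i}|\pc_l|=\frac{i(1+\bar\sigma_i)}{4M},
\]
and the remaining ones by
\[
 |\pa_{M+1}|=a,\quad |S_{23}|=b-e_M,\quad |S_{31}|=c+e_0,\quad
 |\pq_1|=|\pq_2|=\tfrac3{256},\quad|\pq_3|=q .
\]
For small $\eta$ all masses are positive, and their sum is $1$. Consider the rates
\[
 \lambda[\sigma,d]=\Big(\frac{1-\sigma}2+d,\ \frac{1-\sigma}2-d,\ \sigma\Big),
 \qquad\sigma_0\le\sigma\le\sigma_M,\quad|d|\le d_0 .
\]
If $\eta$ and $d_0$ are small, the rates are close to $(\frac38,\frac38,\frac14)$, and
the small pieces $\pa_1,\dots,\pa_M$ are exhausted by a time close to $\frac12$. The times
$t_{31},t_{23},t_{12}$ are then close to $\frac{25}{32},\frac{30}{32},\frac{31}{32}$. In
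particular $t_{31}<t_{23}<t_{12}<1$. We define the \emph{leads} of the agents at time $1$
by
\[
 R_k=\lambda_k(1-t_{12})-|\pq_k|\quad(k=1,2),\qquad R_3=\lambda_3(1-t_{23})-|\pq_3| .
\]
The shared spikes have the total mass $(\lambda_1+\lambda_2)t_{12}+\lambda_3t_{23}$, so
$R_1+R_2+R_3=0$. Moreover $R_1-R_2=2d(1-t_{12})$.

Let $\sigma=\sigma_j$, $d=0$ and $i\le M$. The pieces that precede $\pa_i$ on the lists
of agents 1 and~2 are exhausted at the times
\[
 \frac{i}{2M}\cdot\frac{1+\bar\sigma_i}{1+\sigma_j}+O(\eta^3)\qquad\text{and}\qquad
 \frac{i}{2M}\cdot\frac{1-\bar\sigma_i}{1-\sigma_j}+O(\eta^3),
\]
respectively. These times differ by at least a constant multiple of $\eta$, whereas
$|\pa_i|=O(\eta^3)$. So for small $\eta$, which we now fix, agent 1 consumes all of
$\pa_i$ if $i\le j$, and agent 2 consumes all of $\pa_i$ if $i>j$. Therefore
\[
 \frac{1+\sigma_j}2\,t_{31}=c+e_j,\qquad
 \frac{1-\sigma_j}2\,t_{23}+\sigma_j(t_{23}-t_{31})=b-e_j .
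\]
Solving for $t_{23}$, we find
\[
 R_3=\frac{Q(\sigma_j)+2\sigma_j(1-\sigma_j)e_j}{(1+\sigma_j)^2}
 =(-1)^j\,\frac{2\sigma_j(1-\sigma_j)}{(1+\sigma_j)^2}\,\tau ,
\]
and $R_3-R_1=\frac32R_3$. For small $|d|$ the pieces $\pa_1,\dots,\pa_M$ go to the same
agents, so the leads are continuous in $d$. Thus we can fix $d_0>0$ such that
\begin{equation}\label{signs}
 \pm(R_1-R_2)>0\ \text{ if }d=\pm d_0,\qquad
 (-1)^j(R_3-R_1)>0\ \text{ if }\sigma=\sigma_j .
\end{equation}

\step2 We realize $S_1,S_{12},S_2,S_{23},S_3,S_{31}$, in this cyclic order, as radial
segments attached to $\partial\D$ at the sixth roots of unity. For small $\eps>0$, we
identify the initial part of mass $y$ of a spike with the segment $E$ for which
$\lmr(E\,|\,\partial\D)=\eps y$.

Let $\beta_k:[0,1]\to\overline\D$ be a path that starts at the foot of $S_k$ and climbs
the pieces on the list of agent $k$ in the given order. Between two pieces it moves along
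pieces it has already climbed and along the arc of $\partial\D$ of length $2\pi/3$
centered at the foot of $S_k$. We parametrize it independently of $\eps$ in terms of angle
and mass. For $x\in[0,1]^3$ let $\mu(x)$ be the total mass covered by
$\bigcup_k\beta_k[0,x_k]$. This is a continuous function. Adding the six segments one at a
time and using Lemma \ref{lmr}(b),(d), we get
\[
 \lmr\Big(\partial\D\cup\bigcup_{k=1}^3\beta_k[0,x_k]\Big)=\eps\mu(x)+O(\eps^2)
\]
uniformly in $x$.

Next we turn the paths into slits. Write $z=pe^{iu-v}$ with $|u|\le\pi/3$ and $0\le v<1$,
where $p$ is the foot of $S_k$. The function $\max\{3|u|/\pi,\,1-v\}$ equals $1$ along
$\beta_k$ until the last piece $\pq_k$, on which it decreases. Let $\gamma_k(x)$ be the
image of $\beta_k(x)$ under the dilation of the $(u,v)$-plane with center $(0,1)$ and
factor $1-\eps'x$. This multiplies the function by $1-\eps'x$, so it decreases strictly
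along $\gamma_k$. Hence, for small $\eps'>0$, $\gamma_k$ is a slit in the open sector
$|u|<\pi/3$, and the three slits are disjoint. If $m>3$, we add $m-3$ very short radial
slits, disjoint from these and from each other.

Call $m$ disjoint parametrized slits \emph{$\alpha$-close} to the model if
\[
 \big|\lmr(K(x))/L-\mu(x_1,x_2,x_3)\big|<\alpha\qquad\text{for all }x\in[0,1]^m .
\]
By Lemma \ref{lmr}(c), our slits are $\alpha$-close for any given $\alpha>0$ if we choose
first $\eps$, then $\eps'$, and then the additional slits small enough. By the same lemma,
$\alpha$-closeness persists under small uniform perturbations. It remains to show that
$W(\Gamma)$ has at least $N$ elements for all $\alpha$-close systems if $\alpha$ is small.

\step3 Let $\lambda_4,\dots,\lambda_m\in[0,\alpha]$ and
$(\lambda_1,\lambda_2,\lambda_3)=(1-\lambda_4-\dots-\lambda_m)\,\lambda[\sigma,d]$. For
the run with these coefficients and $n$ rounds we define
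\[
 R_k^n=\lambda_k-\frac{c_k(n)+\lmr(\Gamma_k\,|\,A_n)}{L},\qquad k=1,\dots,m .
\]
These numbers are continuous in $\lambda$. If $\Gamma_k\not\subset A_n$, then
$c_k(n)=\lambda_kL$ and $R_k^n<0$. If $\Gamma_k\subset A_n$, then
$R_k^n=\lambda_k-c_k(n)/L\ge0$. So the run is exact if all $R_k^n\ge0$. It is also exact
if all $R_k^n\le0$, because then $c_k(n)=\lambda_kL$ for all $k$ and $\lmr(A_n)=L$.

We claim that for some $\alpha\in(0,1/m)$ the inequalities \eqref{signs} hold for
$R_1^n,R_2^n,R_3^n$, for all $\alpha$-close systems and all $n>1/\alpha$. Otherwise one of
them fails along a sequence of systems and runs with $\alpha\to0$ and $n\to\infty$. We may
assume that $(\sigma,d)$ converges, and we now write $\lambda$ for the limit of the
coefficients. To reach a contradiction, it suffices to show that $R_k^n\to R_k$ for
$k\le3$ along a subsequence.

Write $A_{\lfloor nt\rfloor}=K(x^n(t))$ for $t\in[0,1]$. By Helly's theorem we may assume
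that $x_k^n(t)\to x_k(t)$ and $c_k(\lfloor nt\rfloor)/L\to f_k(t)$ for all $t$ and
$k\le3$. The functions $f_k$ are Lipschitz continuous, and $f_k(t)=\lambda_kt$ as long as
$x_k(t)<1$. Call $\bigcup_k\beta_k[0,x_k(t)]$ the set covered at time $t$. By \eqref{disc}
and $\alpha$-closeness, its mass is $f_1(t)+f_2(t)+f_3(t)$, and for $t<t'$ and
$J\subset\{1,2,3\}$ we have
\begin{equation}\label{mass}
 \sum_{k\in J}\big(f_k(t')-f_k(t)\big)\le
 \text{mass of $\textstyle\bigcup_{k\in J}\beta_k[0,x_k(t')]$ not covered at time $t$.}
\end{equation}
The covered masses of the pieces are nondecreasing and have a continuous sum, so each of
them is continuous.

Suppose that no piece becomes fully covered during $(t,t']$. An agent whose whole list is
covered has constant $f_k$ by \eqref{mass}. We group the other agents by the first piece
on their lists that is not fully covered. They satisfy $x_k(t')<1$, and their paths have
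not passed this piece at time $t'$. By \eqref{mass}, the covered mass of the piece of a
group $J$ increases by at least $\lambda(J)(t'-t)$. The sum of these lower bounds is the
total increase of the covered mass, so they are equalities and no other piece changes.
Thus the covered masses evolve exactly as in the model.

Finally, $\lmr(\Gamma_k\,|\,A_n)/L$ tends to the mass on the list of agent $k$ that is not
covered at time $1$. The sum of this mass and $f_k(1)$ is $\lambda_kt_{12}+|\pq_k|$ for
$k=1,2$, and $\lambda_3t_{23}+|\pq_3|$ for $k=3$. So $R_k^n\to R_k$, and the claim is
proved.

\step4 Fix such an $\alpha$, an $\alpha$-close system $\Gamma$ and $j\in\{1,\dots,M\}$.
For $n>1/\alpha$ we consider the continuous functions
\[
 R_3^n-R_1^n,\quad R_1^n-R_2^n,\quad R_4^n,\ \dots,\ R_m^n
\]
of $(\sigma,d,\lambda_4,\dots,\lambda_m)$ on the box
$[\sigma_{j-1},\sigma_j]\times[-d_0,d_0]\times[0,\alpha]^{m-3}$. Each of them has opposite
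signs on the two faces on which the corresponding variable is extremal. For the first two
this is step 3. Let $k\ge4$. If $\lambda_k=0$, then $\Gamma_k\not\subset A_n$ and
$R_k^n<0$. If $\lambda_k=\alpha$, then \eqref{disc} and $\alpha$-closeness give
$c_k(n)\le\lmr(\Gamma_k\,|\,\partial\D)<\alpha L$, so $\Gamma_k\subset A_n$ and
$R_k^n>0$.

By the Poincar\'e-Miranda theorem \cite{Miranda}, continuous functions with these boundary
signs have a common zero in the box. There $R_1^n=R_2^n=R_3^n$ and $R_k^n=0$ for $k\ge4$.
So all $R_k^n$ are nonnegative or all are nonpositive, and the run is exact. Letting
$n\to\infty$, we obtain from Lemma \ref{limit} a vector $\lambda\in W(\Gamma)$ with
\[
 \sigma_{j-1}\le\frac{\lambda_3}{\lambda_1+\lambda_2+\lambda_3}\le\sigma_j .
\]
The odd values of $j$ give $N$ different vectors.
\end{proof}

\end{document}
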